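\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathscr{C}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\PV}{\mbox{\normalfont P.V.}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The nonlocal Bernstein-Moser theorem by comparison]{A comparison proof of the Bernstein-Moser theorem\\ for nonlocal minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Cozzi, Farina \& Lombardini: if $\R^\ell$ contains no singular nonlocal minimal cones, then an entire nonlocal minimal graph over $\R^n$ with $n-\ell$ partial derivatives bounded on one side is flat.
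The main step bounds the volume between two nested solutions by their distance, and consists in comparing two curvatures at one contact point.
It replaces the Jacobi equation, the Harnack inequality on singular cones, the perimeter estimates, and the regularity theory used in the original proof.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Fix $\alpha\in(0,1)$. For a measurable set $E\subseteq\R^m$ with complement $E^c$ and an open set $\Omega\subseteq\R^m$, write
$$
\Per_\alpha(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}\frac{dx\,dy}{|x-y|^{m+\alpha}}.
$$
Following Caffarelli, Roquejoffre \& Savin~\cite{CRS10}, we say that $E$ is \emph{$\alpha$-minimal} if, for each ball $\Omega$, this quantity is finite and cannot be lowered by changing $E$ inside $\Omega$. Cones have their vertex at the origin and are identified up to null sets. A cone is \emph{nontrivial} if it and its complement have positive measure, and \emph{singular} if it is nontrivial and not a half-space.

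Let $n\ge1$. We call an open set $E\subseteq\R^{n+1}$ \emph{smooth} if near each boundary point it is, after a rotation, the subgraph of a smooth function. Its \emph{$\alpha$-mean curvature} at $x\in\partial E$ is then
$$
H_\alpha[E](x):=\PV\int_{\R^{n+1}}\widetilde\chi_E(y)K(y-x)\,dy,
$$
where $\widetilde\chi_E:=\chi_{E^c}-\chi_E$ and $K(z):=|z|^{-n-1-\alpha}$. We study the functions $u\in C^\infty(\R^n)$ such that
\begin{equation}\label{eq}
H_\alpha[E]=0\ \mbox{ on }\partial E,\quad\mbox{with } E:=\{(x',x_{n+1})\in\R^n\times\R: x_{n+1}<u(x')\}.
\end{equation}
This is the equation written $\mathscr H_\alpha u=0$ in~\cite{CFL21}. As in that paper, solutions are smooth by definition and may grow arbitrarily fast.

The purpose of this note is to give a simpler proof of the main result of Cozzi, Farina \& Lombardini~\cite[Theorem~1.1]{CFL21}.

\begin{theorem}\label{main}
Let $1\le\ell\le n$ and $\alpha\in(0,1)$ be such that
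\begin{equation}\tag{$P_{\alpha,\ell}$}\label{P}
\mbox{every nontrivial $\alpha$-minimal cone in $\R^\ell$ is a half-space.}
\end{equation}
If $u$ solves~\eqref{eq} and $n-\ell$ of its partial derivatives are each bounded from above or from below, then $u$ is affine.
\end{theorem}

The case $\ell=n$ is due to Figalli \& Valdinoci~\cite{FV17}. Hypothesis~\eqref{P} holds for $\ell\le2$ by~\cite{SV13}, and for $\ell\le7$ and $\alpha$ close to $1$ by~\cite{CV13}. Recent preprints obtain it for $\ell=3$ and $\alpha$ close to $0$~\cite{T26}, and disprove it for $\ell=8$~\cite{DW26}. We use none of these results.

We keep the plan of~\cite{CFL21}, which is to split the \emph{blow-downs} of $E$, that is, the $L^1_\loc$ limits of $E/r_j$ along sequences $r_j\to+\infty$. The following statement is a coordinate-free form of~\cite[Theorem~1.4]{CFL21}.

\begin{theorem}\label{split}
Let $u$ be a non-affine solution of~\eqref{eq} and let $\Cone$ be a blow-down of its subgraph $E$. If $v\in\R^{n+1}$ satisfies $E\subseteq E+v$, then $\Cone$ is invariant under all translations parallel to $v$.
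\end{theorem}

The difficulty of Theorem~\ref{main} lies in this splitting. In~\cite{CFL21} it is proved by working on the cone $\Cone$, which is singular. One needs the partial regularity of $\partial\Cone$~\cite{CRS10,SV13}, the perimeter estimate of~\cite{CSV19}, and the Jacobi equation and weak Harnack inequality of Cabr\'e \& Cozzi~\cite{CC19}. The latter rests on a fractional Sobolev inequality on the surface and on Moser's iteration. The argument ends with the smoothness of Lipschitz $\alpha$-minimal surfaces~\cite{FV17}. We know of no other proof in the literature. The strict maximum principle of~\cite{DSV23}, a natural tool for comparing $\Cone$ with its translates, depends on the same Harnack inequality.

We work instead with the smooth sets $E$ and $E+v$, before passing to the limit, and replace all of these tools by one estimate.

\begin{theorem}\label{sep}
Let $E\subseteq F\subsetneq\R^{n+1}$ be smooth open sets whose $\alpha$-mean curvatures vanish identically. Then
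$$
|(F\setminus E)\cap B_R(p)|\le CR^n\dist(p,F^c)\quad\mbox{for all } p\in\overline E \mbox{ and } R>0,
$$
where $C$ depends only on $n$ and $\alpha$.
\end{theorem}

The proof uses only the definition of $H_\alpha$ and a change of variables. We deform $E$ in a ball until it touches $\partial F$ from the inside. At the contact point, the curvature created by the deformation controls the volume left between the two sets.

The closest earlier argument is that of~\cite[Sections~4 and~5]{FV17}, where this comparison is made on cones that are smooth away from the vertex. There, the curvature created is estimated through a $C^2$ bound on the surface, and no such bound is available in our setting. Cabr\'e \& Cozzi point to the same lack of geometric information as the obstacle to a barrier proof of their Harnack inequality~\cite[Subsection~1.1]{CC19}. Our observation is that no bound on the surface is needed if the deformation is \emph{conformal at the contact point}.

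Deformations with this property go back to Caffarelli~\cite{C87}, who used them to study suprema of harmonic functions over balls of variable radius. We borrow his construction, as well as the idea of enlarging a set of monotonicity directions. For classical minimal surfaces, related comparisons are due to Korevaar~\cite{K86}, Ilmanen~\cite{I96}, and De Silva \& Jerison~\cite{DJ11}. In the nonlocal setting, Xu~\cite{X26} has recently used infinitesimal rotations to control the first moment of $K$ on the surface. This is a step towards a gradient estimate for $\alpha$ close to $1$, which also relies on the Jacobi inequality, on perimeter bounds, and on improvement of flatness.

Section~\ref{facts} states all the results that we take from the literature; each of them is also needed in~\cite{CFL21}. Theorems~\ref{sep}, \ref{split}, and~\ref{main} are proved in Sections~\ref{sepsec}, \ref{splitsec}, and~\ref{mainsec}. In Section~\ref{gradsec} we note that Theorem~\ref{sep} also gives the gradient estimate of~\cite{CC19} for smooth entire solutions.

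\section{Some known facts on minimal sets and their blow-downs}\label{facts}

\noindent
We use the following four results.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Minimality}~\cite{C20,CL21}. The subgraph of a solution of~\eqref{eq} is $\alpha$-minimal.

\item \emph{Compactness}~\cite[Section~3]{CRS10}. Every sequence of $\alpha$-minimal sets has a subsequence that converges in $L^1_\loc$, and the limit is $\alpha$-minimal.

\item \emph{Monotonicity}~\cite[Sections~7--9]{CRS10}. For an $\alpha$-minimal set $E\subseteq\R^{n+1}$, let $U$ be the bounded solution of ${\rm div}(z^{1-\alpha}\nabla U)=0$ in $\R^{n+1}\times\{z>0\}$ with trace $\widetilde\chi_E$, and set
$$
\Theta_E(r):=r^{\alpha-n-1}\int_{\{|x|^2+z^2<r^2,\ z>0\}}z^{1-\alpha}|\nabla U|^2\,dx\,dz .
$$
Then $\Theta_E$ is finite and nondecreasing, and it is constant if and only if $E$ is a cone. If $\alpha$-minimal sets $E_j$ converge to $E$ in $L^1_\loc$, then $\Theta_{E_j}(r)\to\Theta_E(r)$ for all $r>0$.

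\item \emph{Products}~\cite[Theorem~10.1]{CRS10}. If $P\times\R$ is $\alpha$-minimal, then so is $P$.
\end{enumerate}
By its definition, $\Theta$ satisfies $\Theta_{E/\lambda}(r)=\Theta_E(\lambda r)$, vanishes on trivial cones, and takes the same value $\theta>0$ on all half-spaces whose boundary contains the origin.

The next lemma is well known; see~\cite[Section~3]{FV17}. We prove it by Fleming's classical argument~\cite{F62}, which needs no regularity theory.

\begin{lemma}\label{blow}
Let $u$ solve~\eqref{eq}. Its subgraph $E$ has a blow-down, and each blow-down $\Cone$ is a nontrivial $\alpha$-minimal cone. If $\Cone$ is a half-space, then $u$ is affine.
\end{lemma}

\begin{proof}
Translating $E$ does not change its blow-downs, so we assume $0\in\partial E$. Existence and minimality follow from (a) and (b). By (c), $\Theta_\Cone\equiv\Theta_E(+\infty)$, so $\Cone$ is a cone. As $r\to0^+$, the sets $E/r$ converge to the tangent half-space of $E$ at $0$, whence $\Theta_E(0^+)=\theta$. Thus $\Theta_\Cone\ge\theta$ and $\Cone$ is nontrivial. If $\Cone$ is a half-space, then $\Theta_E\equiv\theta$. In this case $E$ is a cone, and so it equals its tangent half-space.
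\end{proof}

\section{Proof of Theorem~\ref{sep}}\label{sepsec}

\noindent
From now on, $C$ denotes constants that depend only on $n$ and $\alpha$, and $\|\cdot\|$ is the operator norm. If $G\subseteq F$ are smooth open sets and $y_0\in\partial G\cap\partial F$, the definition of $H_\alpha$ gives
\begin{equation}\label{touch}
H_\alpha[G](y_0)-H_\alpha[F](y_0)=2\int_{F\setminus G}K(y-y_0)\,dy.
\end{equation}
We call a matrix \emph{conformal} if it is a positive multiple of an orthogonal matrix. The point of the following lemma is that its constant does not depend on $E$.

\begin{lemma}\label{deform}
Let $E$ be a smooth open set and let $x_0\in\partial E$ satisfy $H_\alpha[E](x_0)=0$. Let $\Phi:\R^{n+1}\to\R^{n+1}$ be a smooth map with $\|D\Phi-I\|\le\delta$ and $\|D^2\Phi\|\le\delta$ everywhere, for some $\delta\le1/8$. If $D\Phi(x_0)$ is conformal, then
$$
\big|H_\alpha[\Phi(E)](\Phi(x_0))\big|\le C\delta.
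$$
\end{lemma}

\begin{proof}
The map $\Phi$ is a diffeomorphism, as it differs from the identity by a contraction. After translations, $x_0=\Phi(x_0)=0$. Write $D\Phi(0)=\lambda O$, with $O$ orthogonal and $\lambda\ge1/2$, and let $\Psi:=(\lambda O)^{-1}\Phi$. Since $H_\alpha[\Phi(E)](0)=\lambda^{-\alpha}H_\alpha[\Psi(E)](0)$, it suffices to estimate the curvature of $\Psi(E)$.

Set $\omega(z):=4\delta\min\{|z|,1\}\le1/2$. As $\Psi(0)=0$ and $D\Psi(0)=I$, we have $\|D\Psi(z)-I\|\le\omega(z)$ and $|\Psi(z)-z|\le\omega(z)|z|$. Hence
$$
\big|K(\Psi(z))\det D\Psi(z)-K(z)\big|\le C\omega(z)K(z).
$$
The integral of the right-hand side over $\R^{n+1}$ is at most $C\delta$, because $0<\alpha<1$. The substitution $y=\Psi(z)$ therefore yields
$$
\bigg|\int_{\{|y|>\varepsilon\}}\widetilde\chi_{\Psi(E)}(y)K(y)\,dy-\int_{\{|\Psi(z)|>\varepsilon\}}\widetilde\chi_E(z)K(z)\,dz\bigg|\le C\delta.
$$
The sets $\{|\Psi(z)|>\varepsilon\}$ and $\{|z|>\varepsilon\}$ differ only within the shell $\{||z|-\varepsilon|\le2\varepsilon^2\}$, on which $K$ has integral $O(\varepsilon^{1-\alpha})$. So, as $\varepsilon\to0^+$, the two integrals above tend to $H_\alpha[\Psi(E)](0)$ and to $H_\alpha[E](0)=0$.
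\end{proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
Let $d:=\dist(\cdot,F^c)$. It is enough to prove that
\begin{equation}\label{annulus}
|(F\setminus E)\cap(B_2\setminus B_1)|\le Cd(0)\quad\mbox{whenever }0\in\overline E.
\end{equation}
Indeed, by translation and scaling, $F\setminus E$ then has measure at most $Cr^nd(p)$ in $B_{2r}(p)\setminus B_r(p)$, and we sum over $r=R/2,R/4,\dots$

We may assume that $d(0)\le\delta_0$, for a small $\delta_0=\delta_0(n)\le1/8$ to be chosen, since otherwise~\eqref{annulus} is trivial. We may also assume that $d>0$ on $\overline E$. If not, $\partial E$ meets $\partial F$, and~\eqref{touch} gives $|F\setminus E|=0$.

\smallskip
\noindent\emph{Step 1: the contact point.}
Let $\varphi(x):=(1-|x|^2)^2$. On $\overline E\cap B_1$, the quotient $d/\varphi$ is continuous and positive, and it tends to $+\infty$ as $|x|\to1$. It therefore attains its minimum $t$ at some point $x_0$. Thus $0<t\le d(0)$ and
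\begin{equation}\label{below}
t\varphi\le d\ \mbox{ in }\overline E\cap B_1,\quad\mbox{with equality at }x_0.
\end{equation}
Let $y_0$ be a point of $F^c$ nearest to $x_0$, and write $y_0=x_0+t\varphi(x_0)e$ with $|e|=1$.

\smallskip
\noindent\emph{Step 2: the deformation.}
We construct a map that sends $x_0$ to $y_0$, is conformal at $x_0$, and moves each point $x$ by at most $t\varphi(x)$.

Let $b:=t\nabla\varphi(x_0)$, so that $|b|\le4t<1$. There is a conformal matrix $Q$ with
$$
Q^Te=e+b\quad\mbox{and}\quad\|Q-I\|=|b|.
$$
To see this, identify a plane containing $e$ and $b$ with $\mathbb C$, in such a way that $e=1$. Let $Q^T$ act as multiplication by $1+b$ on this plane, and by $|1+b|$ on its orthogonal complement.

Put $A:=(Q-I)/(t\varphi(x_0))$ and $\rho:=(1-|x_0|^2)/8$. Then $B_\rho(x_0)\subseteq B_1$ and
\begin{equation}\label{A}
A^Te=\frac{\nabla\varphi(x_0)}{\varphi(x_0)},\qquad\|A\|=\frac{|\nabla\varphi(x_0)|}{\varphi(x_0)}\le\frac1{2\rho}.
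\end{equation}
Fix $\eta\in C^\infty_c(B_1)$ with $0\le\eta\le1$ and $\eta=1$ near $0$, and define
$$
\xi(x):=\eta\Big(\frac{x-x_0}\rho\Big)\frac{e+A(x-x_0)}{|e+A(x-x_0)|},\qquad\Phi(x):=x+t\varphi(x)\xi(x),
$$
with $\xi:=0$ outside $B_\rho(x_0)$. In that ball, the denominator is at least $1/2$ by~\eqref{A}, and $0<1-|x|^2\le10\rho$. It follows that
$$
\|D^k\xi\|\le C\rho^{-k}\quad\mbox{and}\quad\|D^k\varphi\|\le C\rho^{2-k}\quad\mbox{in }B_\rho(x_0),\mbox{ for }k=0,1,2.
$$
By the Leibniz rule, $\|D\Phi-I\|$ and $\|D^2\Phi\|$ are bounded by $C_0t$, for some $C_0=C_0(n)\ge1$. We choose $\delta_0:=1/(8C_0)$, so that $C_0t\le1/8$ and $\Phi$ is a diffeomorphism.

Finally, $\xi(x_0)=e$ and $D\xi(x_0)=(I-ee^T)A$. Hence $\Phi(x_0)=y_0$ and, by the first identity in~\eqref{A},
$$
D\Phi(x_0)=I+t\,e\nabla\varphi(x_0)^T+t\varphi(x_0)(I-ee^T)A=I+t\varphi(x_0)A=Q.
$$

\smallskip
\noindent\emph{Step 3: the comparison.}
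By~\eqref{below}, we have $|\Phi(x)-x|\le d(x)$ for every $x\in E$. So the open set $\Phi(E)$ is contained in $\overline F$, and hence in its interior $F$. The point $y_0$ belongs to $\overline{\Phi(E)}\setminus F$. It therefore lies on both $\partial\Phi(E)$ and $\partial F$, and $x_0\in\partial E$. From~\eqref{touch} and Lemma~\ref{deform} we get
$$
2\int_{F\setminus\Phi(E)}K(y-y_0)\,dy=H_\alpha[\Phi(E)](y_0)\le Ct\le Cd(0).
$$
As $\Phi$ is a bijection that fixes every point outside $B_1$, we have $y_0\in B_1$ and $\Phi(E)\setminus B_1=E\setminus B_1$. The domain of integration thus contains $(F\setminus E)\cap(B_2\setminus B_1)$, where $K(y-y_0)\ge3^{-n-1-\alpha}$. This proves~\eqref{annulus}.
\end{proof}

\section{Proof of Theorem~\ref{split}}\label{splitsec}

\noindent
Let $E/r_j\to\Cone$ in $L^1_\loc$, and consider
$$
S:=\{v\in\R^{n+1}:E\subseteq E+v\},\qquad L:=\{v\in\R^{n+1}:\partial_v\chi_\Cone=0\},
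$$
the derivative being distributional. The set $L$ is a linear subspace. The set $S$ is closed, since $v\in S$ means that $u(x')\le u(x'-v')+v_{n+1}$ for all $x'$. We have to show that $S\subseteq L$.

We first prove that $\partial S\subseteq L$. Take $v\in\partial S$ and let $F:=E+v$, which contains $E$. Then $\sigma:=\inf_{p\in E}\dist(p,F^c)$ is zero. Otherwise, we would have $E+z\subseteq E+v$, that is $v-z\in S$, whenever $|z|<\sigma$, and $v$ would be interior to $S$. Since $B_R\subseteq B_{R+|p|}(p)$ for every $p\in E$, Theorem~\ref{sep} gives
$$
\limsup_{R\to+\infty}\frac{|(F\setminus E)\cap B_R|}{R^n}\le C\sigma=0.
$$
Consequently, for every $\psi\in C_c^\infty(\R^{n+1})$,
$$
\int_\Cone\partial_v\psi\,dx=\lim_{j\to\infty}\int_{E/r_j}\frac{\psi(x+v/r_j)-\psi(x)}{1/r_j}\,dx=\lim_{j\to\infty}\frac1{r_j^n}\int_{F\setminus E}\psi\Big(\frac y{r_j}\Big)\,dy=0.
$$
Thus $v\in L$.

By Lemma~\ref{blow}, the cone $\Cone$ is nontrivial and not a half-space. So $\chi_\Cone$ is not a function of one variable, and $L$ has codimension at least two. The set $\R^{n+1}\setminus L$ is then connected and dense. As it does not meet $\partial S$, it is either contained in $S$ or disjoint from $S$. In the first case the closed set $S$ would be all of $\R^{n+1}$, whereas $-e_{n+1}\notin S$. Hence $S\subseteq L$.\qed

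\section{Proof of Theorem~\ref{main}}\label{mainsec}

\noindent
We conclude as in~\cite{CFL21}. After permuting and reflecting the coordinates of $\R^n$, there is $\kappa\in\R$ such that $\partial_iu\le\kappa$ for $1\le i\le n-\ell$. The inclusion $E\subseteq E+v$ then holds for the vectors $v=e_i+\kappa e_{n+1}$ with $1\le i\le n-\ell$. It also holds for $v=e_{n+1}$.

Suppose that $u$ is not affine. By Lemma~\ref{blow}, $E$ has a blow-down $\Cone$, which is a singular $\alpha$-minimal cone. By Theorem~\ref{split}, $\Cone$ is invariant along the span of the above vectors, so that
$$
\Cone=\R^{n-\ell}\times P\times\R
$$
for a singular cone $P\subseteq\R^\ell$. Repeated use of (d) shows that $P$ is $\alpha$-minimal, contrary to~\eqref{P}.\qed

\section{A gradient bound for entire graphs}\label{gradsec}

\noindent
We end with a by-product. For smooth solutions, Theorem~\ref{sep} recovers~\cite[Theorem~1.2]{CC19} with the same exponent.

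\begin{corollary}
Every solution $u$ of~\eqref{eq} satisfies, on each ball $B'_r\subseteq\R^n$,
$$
\sup_{B'_r}|\nabla u|\le C\Big(1+\frac{\osc_{B'_r}u}r\Big)^n.
$$
\end{corollary}

\begin{proof}
Let $x'\in B'_r$ and $0<h<r$. Apply Theorem~\ref{sep} with $F=E+he_{n+1}$, $p=(x',u(x'))$, and $R=3r+\osc_{B'_r}u$. The part of $F\setminus E$ lying over $B'_r$ is contained in $B_R(p)$, so
$$
h|B'_r|\le CR^n\dist(p,F^c)=CR^n\bigg(\frac h{\sqrt{1+|\nabla u(x')|^2}}+o(h)\bigg).
$$
Divide by $h$ and let $h\to0^+$.
\end{proof}

\end{document}
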